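\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\one}{{\mathbf 1}}

\title{Perfect nonlinear functions into $p$-groups\\ in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\renewcommand{\thefootnote}{}\footnotetext{Keywords: perfect nonlinear functions, bent functions, relative difference sets. AMS 2020 Math. Subject Classification: 05B10, 05B20, 94D10.}}

\begin{abstract}
Spreads give perfect nonlinear functions from $\FF_p^n$ to an arbitrary finite $p$-group when $n$ is even and large enough. For odd $n$, the known constructions take values in elementary abelian groups. Here we show that, for every odd prime $p$, every finite $p$-group is the range of a perfect nonlinear function on $\FF_p^n$ for all sufficiently large $n$. In particular, $\ZZ_{p^k}$-bent functions exist in odd dimension, and the forbidden subgroup of an abelian $(p^a,p^b,p^a,p^{a-b})$ relative difference set with odd $a$ can be any abelian $p$-group.
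\end{abstract}

\section*{Introduction}
O.~Rothaus \cite{Ro} and J.~Dillon \cite{Di} studied Boolean functions all of whose derivatives are balanced, the {\em bent} functions. The notion was extended to other alphabets in \cite{KSW} and to vector valued functions in \cite{Ny2}. It makes sense for a function from $\FF_p^n$ to any finite group $N$, and such a function is called {\em perfect nonlinear}. Its graph is a relative difference set with the forbidden subgroup $N$ (see \cite{Po}). If the function exists for some $n\ge 1$, then $N$ is a $p$-group.

For even $n$, Dillon's spread construction gives a perfect nonlinear function into every $p$-group of order at most $p^{n/2}$ (see \cite{dL,Ka}). In \cite{MP,AM}, spreads were replaced by the more general bent partitions, which led to new functions into the cyclic groups $\ZZ_{p^k}$. In odd dimension, bent partitions exist only for $p=3$ and have three parts (see \cite{Wu} and the references there).

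For odd $n$ and odd $p$, the map $x\mapsto x^2$ of a finite field and its projections give functions into elementary abelian groups. There also are generalized bent functions into $\ZZ_{p^k}$ (see \cite{MTQ}), for which bentness is required only of the faithful characters. Relative difference sets with the parameters $(p^a,p^b,p^a,p^{a-b})$ were constructed, and exponent bounds for them were proved, in \cite{DJ,Sch,MS}. To our knowledge, it has remained open whether, for odd $p$ and odd $a$, such a set in an abelian group can have a forbidden subgroup which is not elementary abelian. In particular, we know of no earlier perfect nonlinear function $\FF_p^n\to\ZZ_{p^2}$ with odd $n$.

Here we show that, for odd $p$, every finite $p$-group, abelian or not, is the range of a perfect nonlinear function on $\FF_p^n$ for all sufficiently large $n$. For every prime $p$ and every finite group $N$, this decides the existence of a perfect nonlinear function $\FF_p^n\to N$ for all but finitely many $n$. The main step is to show that, after adding variables, a perfect nonlinear function can be lifted through a central extension by $\ZZ_p$.

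\section{Perfect nonlinear functions}
Let $p$ be an odd prime and let $\omega=e^{2\pi i/p}$. For an element $t$ of a finite field of characteristic $p$, let $\tr t\in\FF_p$ be its absolute trace from this field and let $\psi(t)=\omega^{\tr t}$. In every finite field we put $1/0=0$.

Let $E$ be a finite field of characteristic $p$ with $q$ elements. The vector spaces below are finite dimensional over $E$ and carry non-degenerate symmetric bilinear forms $\langle\cdot,\cdot\rangle$. On a field $K\supset E$ we take $\langle s,t\rangle=\Tr_{K/E}(st)$, and on a direct sum of given spaces we take the orthogonal sum of their forms. The Fourier transform of a complex or matrix valued function $f$ on a space $W$ is
$$
\widehat f(w^*)=\sum_{w\in W}f(w)\,\psi(-\langle w^*,w\rangle),\qquad w^*\in W.
$$
The characteristic function of a set $X$ is denoted by $\one_X$. A map between finite sets is {\em balanced} if all its fibres have the same cardinality.

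\begin{definition}
A function $B$ from $W$ to a finite group $N$ is {\em perfect nonlinear} if the map $w\mapsto B(w+a)B(w)^{-1}$ from $W$ to $N$ is balanced for each $a\ne0$.
\end{definition}

This means that $\sum_w\rho(B(w+a))\rho(B(w))^{-1}=0$ for all $a\ne 0$ and all non-trivial irreducible unitary representations $\rho$ of $N$. Taking the Fourier transform in $a$, one sees that $B$ is perfect nonlinear if and only if all values of $|W|^{-1/2}\,\widehat{\rho\circ B}$ are unitary for all such $\rho$. Hence, if $B_1:W_1\to N$ and $B_2:W_2\to N$ are perfect nonlinear, then so is the product $B_1(w_1)B_2(w_2)$ on $W_1\oplus W_2$.

\begin{definition}
A function $F:W\to E$ is {\em admissible} if, for each $w^*\in W$, there are an element $t^*\in E$ and a complex number $\varepsilon$ with $|\varepsilon|=1$ such that
$$
\widehat{\psi(\lambda F)}(w^*)=\varepsilon\,|W|^{1/2}\,\psi(\lambda t^*)\quad\mbox{for all }\lambda\in E^*.
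$$
\end{definition}

This is a variant of the linearity condition on dual functions used in \cite{MP,WFW}. If $F_1$ and $F_2$ are admissible, then so is $F_1(w_1)+F_2(w_2)$. If $F$ is admissible and $g:E\to N$ is balanced, then $g\circ F$ is perfect nonlinear. Indeed, for $\rho$ as above one has $\rho(g(t))=\sum_{\lambda\ne0}A_\lambda\psi(\lambda t)$ with some matrices $A_\lambda$. Therefore the transform of $\rho\circ g\circ F$ at $w^*$ is $\varepsilon|W|^{1/2}\rho(g(t^*))$.

For a field $K\supset E$ and $\theta\in K^*$, summation over $t$ gives
\begin{equation}\label{spread}
\sum_{s,t\in K}\psi(\theta t/s-s^*s-t^*t)=|K|\,\psi(-\theta s^*/t^*).
\end{equation}
Thus the spread function $S_K(s,t)=\Tr_{K/E}(t/s)$ on $K^2$ is admissible (cf.\ \cite{Di}).

\begin{definition}
A function $h:W\to\FF_p$ {\em separates} a partition of $W$ if, for each $w^*\in W$, there is exactly one part $X$ for which the sum
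\begin{equation}\label{part}
\sum_{w\in X}\omega^{h(w)}\psi(-\langle w^*,w\rangle)
\end{equation}
is different from zero, and this sum has the absolute value $|W|^{1/2}$. It separates a map defined on $W$ if it separates the partition into the fibres of this map.
\end{definition}

A function which separates a partition also separates each coarser one. Decompositions with disjoint spectra underlie the building sets of \cite{DJ} and the description of generalized bent functions in \cite{MTQ}. We need the following form of this idea.

\begin{lemma}\label{lift}
Let $C$ be a central subgroup of order $p$ of a finite group $N$. If a perfect nonlinear function $B':W\to N/C$ is separated by some function $h$, then there is a perfect nonlinear function $W\to N$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $C$, let $\iota:N/C\to N$ be a set-theoretic section, and put $B(w)=\iota(B'(w))\zeta^{h(w)}$. Let $\rho$ be a non-trivial irreducible unitary representation of $N$. If $\rho$ is trivial on $C$, then $\rho\circ B=\rho\circ B'$ has the required transform. Otherwise $\rho(\zeta)$ is a scalar $\omega^j$ with $j\in\FF_p^*$, and
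$$
\widehat{\rho\circ B}(jw^*)=\sum_{\gamma\in N/C}\rho(\iota(\gamma))\sum_{B'(w)=\gamma}\omega^{jh(w)}\psi(-j\langle w^*,w\rangle).
$$
The inner sums are the images of the sums (\ref{part}) for the fibres of $B'$ under the automorphism $\omega\mapsto\omega^j$ of $\QQ(\omega)$. This automorphism commutes with complex conjugation. Hence exactly one inner sum is non-zero, and its absolute value is $|W|^{1/2}$.
\end{proof}

\begin{remark}
For odd $n\ge3$, a perfect nonlinear function $\FF_p^n\to\FF_p$ has fibres of the cardinalities $p^{n-1}\pm p^{(n-1)/2}$ (see \cite{Ny1}). A non-empty part of a separated partition has at least $p^{n/2}$ points. Therefore these fibres cannot be unions of parts whose cardinalities are powers of $p$, such as affine subspaces. The next section supplies parts of other cardinalities.
\end{remark}

\section{Functions constant on a family of subspaces}
Let $P_0\supset E$ be a finite field of degree at least $(p-1)(q-1)$ over $\FF_p$ and let $P$ be its quadratic extension. Put
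$$
V=\bigoplus_{\alpha\in E}V_\alpha,\qquad V_\alpha=P^2.
$$
We write the components of $v\in V$ as $v_\alpha=(s_\alpha,t_\alpha)$. Each coset of $V_\alpha$ in $V$ is identified with $P^2$ by the coordinate $v_\alpha$.

Let $J=E^*\times\{1,\ldots,p-1\}$. Choose elements $\kappa_j\in P_0$, $j\in J$, which are linearly independent over $\FF_p$, and put
$$
L_j=\{v\in V: t_\alpha=\kappa_js_\alpha\mbox{ for all }\alpha\in E\}.
$$
Any two of these subspaces meet only at the origin. Define $\beta:V\to E$ by
$$
\beta(v)=\begin{cases}0&\mbox{for }v=0,\\ b&\mbox{for }v\in L_{(b,i)}\setminus\{0\},\\ 1&\mbox{otherwise.}\end{cases}
$$
The function $\beta$ vanishes only at the origin, and $\beta(\lambda v)=\beta(v)$ for $\lambda\in E^*$.

\begin{lemma}\label{core}
Let $g$ be a map from $E$ to a finite set $\Gamma$ such that the cardinality of each fibre is divisible by $p$. There is a function $\Phi:V\to\FF_p$ such that, for each $\alpha\in E$ and on each coset of $V_\alpha$, the restriction of $\Phi$ separates the restriction of $g\circ\beta$.
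\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, let $J_\gamma=\{(b,i)\in J:g(b)=\gamma\}$. Modulo $p$, the number $|J_\gamma|$ is $1$ for $\gamma=g(0)$ and $0$ otherwise. Therefore one can choose $\sigma_j\in\FF_p$, $j\in J$, so that
\begin{equation}\label{sigma}
\sum_{j\in J_\gamma}\omega^{\sigma_j}=\begin{cases}1&\mbox{for }\gamma=g(0),\\0&\mbox{otherwise.}\end{cases}
\end{equation}
Since the $\kappa_j$ are linearly independent and $|J|<[P:\FF_p]$, there is $\theta\in P^*$ with $\tr(\theta\kappa_j)=\sigma_j$ for all $j$. Let $s\mapsto\overline s$ be the non-trivial automorphism of $P$ over $P_0$ and let $\eta\in P^*$ satisfy $\overline\eta=-\eta$. Fix a linear order on the set $E$ and put
$$
\Phi(v)=\sum_{\alpha\in E}\tr(t_\alpha r_\alpha),\qquad
r_\alpha=\begin{cases}\theta/s_\alpha&\mbox{if }s_{\alpha'}=0\mbox{ for all }\alpha'<\alpha,\\ \eta\,\overline{s_\alpha}&\mbox{otherwise.}\end{cases}
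$$
One has $\tr(\eta\kappa_js\overline s)=0$ for all $s\in P$. Thus, for $v\in L_j\setminus\{0\}$, only the first index $\alpha$ with $s_\alpha\neq 0$ contributes, and $\Phi(v)=\sigma_j$.

Fix $\alpha$ and a coset $v'+V_\alpha$ with $v'_\alpha=0$, and let $f$ be the restriction of $\omega^\Phi$ to this coset. There $r_\alpha$ is a bijective function of $s_\alpha$, and the other summands of $\Phi$ do not depend on $t_\alpha$. Summation over $t_\alpha$ shows that $|\widehat f|=|P|$ everywhere.

Call a subset $X\subset P^2$ {\em good} if $\widehat{f\one_X}=\widehat f\,\one_{X^*}$ for some subset $X^*$. By the Parseval formula, disjoint good sets $X$ have disjoint sets $X^*$. It follows that the complement of a disjoint union of good sets is good, and that $\Phi$ separates each partition of the coset into good sets. It remains to find such a partition with $g\circ\beta$ constant on each part. Put $L_j'=L_j\cap V_\alpha$, and let $L_j''=\{(s^*,t^*):s^*=-\kappa_jt^*\}$ be its orthogonal complement in $P^2$. The transform of $\one_{L'_j}$ is $|P|\one_{L''_j}$.

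If $v'$ lies in none of the $L_j$, then $\beta$ is constant on the coset.

Let $v'\in L_j\setminus\{0\}$. Then $\beta$ is constant on $L_j'$ and on its complement, and $f=\omega^{\sigma_j}$ on $L_j'$. The Poisson formula gives $\sum_{L_j''}\widehat f=|P|^2\omega^{\sigma_j}$ (cf.\ \cite{Ca}). This is a sum of $|P|$ numbers of absolute value $|P|$. Hence $\widehat f=|P|\omega^{\sigma_j}$ on $L''_j$, and $L'_j$ is good.

Finally, let $v'=0$. Then $f(s,t)=\psi(\theta t/s)$. By (\ref{spread}), one has $\widehat f(0)=|P|$ and $\widehat f=|P|\omega^{\sigma_j}$ on $L_j''\setminus\{0\}$. Let $X_\gamma$ be the union of the sets $L'_j\setminus\{0\}$ for $j\in J_\gamma$, with the origin added if $\gamma=g(0)$. Define $X_\gamma^*$ in the same way from the $L''_j$. By (\ref{sigma}),
$$
f\one_{X_\gamma}=\sum_{j\in J_\gamma}\omega^{\sigma_j}\one_{L_j'},\qquad
\widehat f\,\one_{X^*_\gamma}=|P|\sum_{j\in J_\gamma}\omega^{\sigma_j}\one_{L_j''}.
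$$
Thus the disjoint sets $X_\gamma$ are good. The function $g\circ\beta$ is equal to $\gamma$ on $X_\gamma$ and to $g(1)$ outside of their union.
\end{proof}

Now put
$$
Z=E\oplus V\oplus E,\qquad T=\{\beta(v)\cdot(1,v,0):v\in V\}\subset Z.
$$
The set $T$ consists of the origin and of one non-zero multiple of each vector $(1,v,0)$ with $v\ne0$. We build $\beta$ into a function of the Maiorana--McFarland type \cite{McF,Di}.

\begin{lemma}\label{perm}
There is a permutation $\pi$ of $Z$ such that $\pi(0,v,0)=\beta(v)\cdot(1,v,0)$ for all $v\in V$ and the function $(x,z)\mapsto\langle\pi(x),z\rangle$ on $Z\oplus Z$ is admissible.
\end{lemma}

\begin{proof}
Give the vector space $V\oplus E$ the structure of a field extension of $E$, and put $\beta(v,d)=\beta(v)$. For $b\in E^*$ and $w\in V\oplus E$, let
$$
\xi(b,w)=\left(\frac1b-\frac1{\beta(w/b)},\ \frac wb\right),\qquad
\xi(0,w)=\left(-\frac1{\beta(1/w)},\ \frac1w\right).
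$$
The map $\xi$ is the involution $(b,w)\mapsto(1/b,w/b)$, $(0,w)\mapsto(0,1/w)$ of $Z$ followed by the subtraction of a function of the second coordinate from the first one. Hence it is bijective, and $\pi=\xi^{-1}$ has the required values at the points $(0,v,0)$. For $\lambda\in E^*$, the transform of $\psi(\lambda\langle\pi(x),z\rangle)$ at $(x^*,z^*)$ is
$$
|Z|\,\psi(-\langle x^*,\xi(z^*/\lambda)\rangle).
$$
Since $\beta$ is invariant under $E^*$, the formulae for $\xi$ show that $\xi(z^*/\lambda)$ is an affine function of $\lambda\in E^*$. This gives the admissibility.
\end{proof}

\section{Coverings by affine lines}
Choose a decomposition $P^2=\Theta\oplus\Lambda$ of $E$-vector spaces with $\dim\Theta=2$, and put
$$
\Sigma=\{(\alpha,v,d)\in Z: v_\alpha\in\Lambda\}.
$$
A {\em line} is an affine line over $E$. Lines in a family may be repeated and are counted with multiplicities.

\begin{lemma}\label{lines}
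There is a power $M>1$ of $q^2$, depending only on $q$ and not on $P$, with the following property. To each $c\in Z\setminus T$ one can assign $M$ lines parallel to $c$ so that none of the assigned lines meets $\Sigma$ and each point of $Z\setminus\Sigma$ lies on exactly $qM$ of them.
\end{lemma}

\begin{proof}
One has $Z=R\oplus\Lambda^E$, where $R=E\oplus\Theta^E\oplus E$, and $Z\setminus\Sigma=R'\times\Lambda^E$, where
$$
R'=\{(\alpha,w,d)\in R:w_\alpha\ne0\},\qquad |R'|=q^{2q}(q^2-1).
$$
The pair $(R,R')$ depends only on $q$. Let $R_1\subset R$ consist of the vectors whose first coordinate is $0$ or $1$. For $r\in R_1$, define $n_r$ by
$$
n_{(0,w,d)}=1,\qquad n_{(1,w,0)}=q-2,\qquad n_{(1,w,d)}=q-1\ \mbox{ for }d\ne0.
$$
Then $\sum_r n_r=|R'|$. We first construct probability distributions $\mu_r$ on $R$, $r\in R_1$, supported in $R'$ and with values in $\ZZ[1/p]$, such that $\mu_r$ is invariant under the translations by $Er$ and
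\begin{equation}\label{mu}
\mu_0=\mu_{(1,0,0)},\qquad \sum_{r\in R_1}n_r\mu_r=\one_{R'}.
\end{equation}

Let $\nu$ be the uniform probability distribution on $R'$. For $r\in R_1$, let $\nu_r$ be the distribution of the following random point $(\alpha,w',d')$ of $R'$. The elements $\alpha$ and $d'$ are uniform and independent. For $r=(1,w,d)$, put
$$
w'_{\alpha'}=o_{\alpha'}+(\alpha-\alpha')w_{\alpha'},\qquad \alpha'\in E,
$$
with independent uniform $o_{\alpha'}\in\Theta\setminus\{0\}$. For $r=(0,w,d)$, take $w'$ uniformly subject to the condition $w'_\alpha\notin Ew_\alpha$. In both cases $\nu_r$ is invariant under $Er+Er_0$, where $r_0=(0,0,1)$. In both cases the average of $\nu_r$ over $w\in\Theta^E$ is $\nu$. (In the second case one uses the transitivity of $GL(\Theta)$ on $\Theta\setminus\{0\}$.) Since $n_r$ does not depend on $w$, this gives $\sum_r n_r\nu_r=\one_{R'}$. Moreover, $\nu_0=\nu_{r_0}=\nu$ and
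$$
\nu_{(1,0,0)}\le(1-q^{-2})^{1-q}\,\nu<2\nu\quad\mbox{on }R'.
$$

For $r\ne0,r_0$, write $\nu_r$ as a convex combination of uniform distributions on cosets of $Er+Er_0$ contained in $R'$. Replace the coefficients by nearby non-negative elements of $\ZZ[1/p]$ with the sum $1$, and call the result $\mu_r$. Define $\mu_0$ and then $\mu_{r_0}$ by (\ref{mu}). Since $n_{r_0}=1$, the function $\mu_{r_0}$ has values in $\ZZ[1/p]$ and the sum $1$. It is supported in $R'$ and invariant under $Er_0$. It is close to $2\nu-\nu_{(1,0,0)}$, so it is positive on $R'$ if the approximations are good enough. This completes the construction of the $\mu_r$. Let $M>1$ be a power of $q^2$ such that all the functions $M\mu_r$ are integer valued. So far $P$ has not been used.

Since $\dim\Lambda^E\ge2$, there is a linear operator $A$ on $\Lambda^E$ without eigenvalues in $E$. Let $c\in Z\setminus T$. Divide $c$ by its first coordinate if this coordinate is not zero, and leave it unchanged otherwise. Write the result as $(r,l)\in R_1\times\Lambda^E$. Assign to $c$ the lines
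$$
(r',Al)+E\cdot(r,l),\qquad r'\in R',
$$
with the multiplicities $M\mu_r(r')$. By the invariance of $\mu_r$, the number of these lines through a point $(r'',l'')\in Z$ is
\begin{equation}\label{count}
M\mu_r(r'')\cdot|\{\tau\in E:(A+\tau)l=l''\}|.
\end{equation}
By the description of $T$, each pair $(r,l)$ comes from $n_r$ vectors $c$, with two exceptions. The pair $(0,0)$ comes from one vector fewer, and the pair $((1,0,0),0)$ from one vector more. Since $\mu_0=\mu_{(1,0,0)}$, the expression (\ref{count}) has the same value for these two pairs, and the exceptions cancel. All the operators $A+\tau$ are invertible. Hence the sum of (\ref{count}) over all $c$ is
$$
qM\sum_{r\in R_1}n_r\mu_r(r'')=qM\,\one_{R'}(r''),
$$
as required.
\end{proof}

\section{Perfect nonlinear functions in odd dimension}
We now add variables to a space $Y_0$ in such a way that arbitrary functions on $Y_0$ can be included in the map to be separated.

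\begin{proposition}
Let $Y_0$ be an $E$-vector space of odd dimension and let $g:E\to\Gamma$ be as in Lemma~\ref{core}. There are an $E$-vector space $U$ of even dimension, an admissible function $F:U\to E$, and a function $h:U\oplus Y_0\to\FF_p$ which separates the map
$$
(g\circ F)\times{\rm id}:\ U\oplus Y_0\to\Gamma\times Y_0.
$$
\end{proposition}

\begin{proof}
Take $M$ from Lemma~\ref{lines} and put
$$
m=q^3M|Y_0|,\qquad k=q^2M.
$$
Both $M$ and $m$ are powers of $q^2$. Let $K_1$ and $K_2$ be the extensions of $E$ with $|K_1|^2=M$ and $|K_2|^2=m$. One has $K_2\ne E$. Put
$$
Y=Y_0\oplus K_1^2\oplus(K_2^2)^k,\qquad S(y)=S_{K_1}(y')+\sum_{i=1}^kS_{K_2}(y_i),
$$
where $y=(y_0,y',y_1,\ldots,y_k)\in Y$. Let $P$ be the extension of $K_2$ of the even degree $k+1$. It is a quadratic extension of a field $P_0\supset K_2$, and $[P_0:\FF_p]\ge k+1>(p-1)(q-1)$. Thus Sections~2 and~3 apply to $P$. One has
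\begin{equation}\label{sizes}
|P|^2=m^{k+1}=q^3|Y|,\qquad|\Lambda|=q|Y|.
\end{equation}
On $W=Z\oplus Z\oplus Y$, define
$$
F(x,z,y)=\langle\pi(x),z\rangle+S(y).
$$
Write $W=U\oplus Y_0$. The space $U$ has even dimension, $F$ is a function on $U$, and it is admissible by Lemma~\ref{perm} and (\ref{spread}). Moreover,
$$
|W|^{1/2}=|Z||Y|^{1/2}=q^2|V||Y|^{1/2}.
$$

We shall divide $W$ into parts of two kinds, with $g\circ F$ and $y_0$ constant on each part, and define $h$ on each of them. For a frequency $w^*=(x^*,z^*,y^*)$, the only non-zero sum (\ref{part}) will belong to a part of the first kind if $z^*\in\Sigma$ and to a part of the second kind otherwise.

\smallskip
{\em Parts of the first kind.} They cover the points with $\pi(x)\in T$, i.e., with $x=(0,v,0)$, $v\in V$. Write $z=(u,a,d)\in E\oplus V\oplus E$ and replace the coordinate $u$ by $u'=u+\langle v,a\rangle$. Then
$$
F=\beta(v)u'+S(y).
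$$
For fixed $(u',y)$, the map $b\mapsto g(bu'+S(y))$ satisfies the condition of Lemma~\ref{core}, also for $u'=0$. Let $\Phi_{u',y}$ be the function given by that lemma. By (\ref{sizes}), there is a bijection $\ell:E\times Y\to\Lambda$. A part is obtained by fixing $u'$, $y$, and the value $\gamma$ of $g\circ F$. On it we put
$$
h=\Phi_{u',y}(v)+\tr\Bigl(d^2+\sum_{\alpha\in E}\langle\ell(u',y)-\alpha v_\alpha,\,a_\alpha\rangle\Bigr).
$$

Let $z^*=(u^*,a^*,d^*)$ and let $v^*$ be the $V$-component of $x^*$. In (\ref{part}), the variables $a$ and $d$ are free. The sum over $d$ is a Gauss sum of absolute value $q^{1/2}$. Since $-u^*u=-u^*u'+u^*\langle v,a\rangle$, the sum over $a$ is $|V|$ if
\begin{equation}\label{system}
(u^*-\alpha)v_\alpha=a^*_\alpha-\ell(u',y)\quad\mbox{for all }\alpha\in E,
\end{equation}
and it is zero otherwise. For $\alpha=u^*$ the equation reads $a^*_{u^*}=\ell(u',y)$. If $z^*\notin\Sigma$, it has no solution, and the sums over all parts of the first kind vanish. If $z^*\in\Sigma$, it determines $(u',y)$. The other equations (\ref{system}) then say that $v$ lies in a certain coset of $V_{u^*}$. Up to a factor of absolute value one, what remains is the sum of
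$$
\omega^{\Phi_{u',y}(v)}\psi(-\langle v^*,v\rangle)
$$
over the points of this coset with $g(\beta(v)u'+S(y))=\gamma$. By Lemma~\ref{core}, it is non-zero for exactly one $\gamma$, and then it has the absolute value $|P|$. By (\ref{sizes}), the sum over the corresponding part has the absolute value
$$
q^{1/2}|V||P|=q^2|V||Y|^{1/2}=|W|^{1/2}.
$$

\smallskip
{\em Parts of the second kind.} They cover the points with $c=\pi(x)\notin T$. In particular, $c\ne 0$. Index the $M$ lines assigned to $c$ in Lemma~\ref{lines} by the elements $y'\in K_1^2$, and write them as $e(x,y')+Ec$. A part $X$ is obtained by fixing $x$, $y_0$, $y'$, and the value $b$ of $F$. We put $e=e(x,y')$ and call $e+Ec$ the line of $X$. Each point $z^*\in Z\setminus\Sigma$ lies on the lines of exactly
$$
qM\cdot|Y_0|\cdot q=m/q
$$
parts. Choose an orthogonal decomposition $K_2^2=D\oplus H$ with $\dim_E D=1$, so that $|H|=m/q$. For each $z^*\notin\Sigma$, choose a bijection $X\mapsto\ell'(X,z^*)$ from the set of these parts to $H$.

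A point of $Z\setminus\Sigma$ is joined by assigned lines to at most $qM(q-1)<k$ other points. Colouring the points one by one, we obtain a map $\chi:Z\setminus\Sigma\to\{1,\ldots,k\}$ which is injective on each assigned line. Fix $\vartheta\in K_2\setminus E$. On the part $X$ we put
$$
h=\tr\langle e,z\rangle+\sum_{i=1}^kh_i(y_i),
$$
where the functions $h_i$ depend on $X$ as follows. If $i=\chi(e+\tau'c)$ for some $\tau'\in E$, which is then unique, let
$$
h_i(y_i)=\tr\bigl(-\tau'S_{K_2}(y_i)+\langle y_i^D,y_i^D\rangle+\langle\ell'(X,e+\tau'c),y_i\rangle\bigr),
$$
where $y_i^D$ is the $D$-component of $y_i$. For the other $i$, let $h_i(s,t)=\tr(\vartheta t/s)$.

In (\ref{part}), sum first over the affine hyperplane $\langle c,z\rangle=b-S(y)$. The sum of $\psi(\langle e-z^*,z\rangle)$ over it is zero unless $z^*$ lies on the line of $X$. In particular, the sums over all parts of the second kind vanish for $z^*\in\Sigma$. For $z^*=e+\tau c$, the sum over the hyperplane is $q^{-1}|Z|\,\psi(\tau S(y)-\tau b)$. Thus, up to a factor of absolute value one, the sum (\ref{part}) is
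$$
\frac{|Z|}q\,\prod_{i=1}^k\ \sum_{y_i\in K_2^2}\omega^{h_i(y_i)}\,\psi\bigl(\tau S_{K_2}(y_i)-\langle y_i^*,y_i\rangle\bigr).
$$
For $i\ne\chi(z^*)$, the $i$-th factor is a sum (\ref{spread}) with $\theta=\tau-\tau'\ne0$ or with $\theta=\tau+\vartheta\ne0$. Its absolute value is $m^{1/2}$. For $i=\chi(z^*)$, the terms with $S_{K_2}$ cancel. This factor is non-zero if and only if $\ell'(X,z^*)$ is the $H$-component of $y_i^*$, and then its absolute value is $q^{1/2}|H|=q^{-1/2}m$. For a given $w^*$ with $z^*\notin\Sigma$, this happens for exactly one part $X$. By (\ref{sizes}), the sum over this part has the absolute value
$$
q^{-3/2}\,|Z|\,m^{(k+1)/2}=|Z||Y|^{1/2}=|W|^{1/2}.
$$

Hence $h$ separates the partition of $W$ into the parts of both kinds. This partition refines the partition into the fibres of $(g\circ F)\times{\rm id}$.
\end{proof}

\begin{theorem}
Let $p$ be an odd prime and let $N$ be a finite $p$-group. For all sufficiently large $n$, there is a perfect nonlinear function $\FF_p^n\to N$.
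\end{theorem}

\begin{proof}
Fix a field $E$ of odd degree over $\FF_p$ with $q\ge|N|$. We show by induction on the order that each $p$-group $G$ with $|G|\le q$ is the range of a perfect nonlinear function on an $E$-vector space of odd dimension. This is clear for the trivial group. Otherwise let $C\subset G$ be a central subgroup of order $p$, and let $B_0:Y_0\to G/C$ be perfect nonlinear with $\dim_EY_0$ odd. Choose a balanced map $g:E\to G/C$. The cardinality $pq/|G|$ of its fibres is divisible by $p$. Take $U$, $F$, and $h$ from the Proposition. The function
$$
B'(u,y_0)=g(F(u))\,B_0(y_0)
$$
on $U\oplus Y_0$ is a product of two perfect nonlinear functions in separate variables. Hence it is perfect nonlinear. It factors through $(g\circ F)\times{\rm id}$, so it is separated by $h$. Lemma~\ref{lift} gives a perfect nonlinear function $U\oplus Y_0\to G$, and $\dim_E(U\oplus Y_0)$ is odd. This completes the induction.

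Thus there is a perfect nonlinear function $\FF_p^{n_1}\to N$ for some odd $n_1$. For each even $n$ with $p^{n/2}\ge|N|$, there is the spread function $g(t/s)$ on $K^2$, where $K=\FF_{p^{n/2}}$ and $g:K\to N$ is balanced. Products of these functions give all odd $n\ge n_1+2\log_p|N|$.
\end{proof}

\begin{corollary}
Let $p$ be any prime and let $N$ be a non-trivial finite group. For sufficiently large $n$, a perfect nonlinear function $\FF_p^n\to N$ exists if and only if $N$ is a $p$-group and, in the case $p=2$, the number $n$ is even.
\end{corollary}

\begin{proof}
A balanced map $\FF_p^n\to N$ exists only if $|N|$ divides $p^n$. For odd $p$ it remains to apply the Theorem. For $p=2$ and even $n$, the spread construction works without change. Conversely, a non-trivial $2$-group has a character of order two. Its composition with a perfect nonlinear function has a Fourier transform with integer values of absolute value $2^{n/2}$, so $n$ is even.
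\end{proof}

\begin{remark}
Let $B$ be a function given by the Theorem and let $|N|=p^b$. The graph of $B$ is a $(p^n,p^b,p^n,p^{n-b})$ difference set in $\FF_p^n\times N$ relative to $N$, and $(B(v-w))_{v,w}$ is a group invariant generalized Hadamard matrix of order $p^n$ over $N$. The odd dimensions produced by the proof are very large. We do not determine the smallest one, even for $N=\ZZ_9$.
\end{remark}

\end{document}
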